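\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tlo}{\underline t}
\newcommand{\thi}{\overline t}
\newcommand{\Win}{W_{\mathrm{in}}}
\newcommand{\Wout}{W_{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Splitting Methods and Exact Lower Bounds\\ from Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact worst-case performance of the best possible splitting method. The problem may contain any number of convex functions or monotone operators, coupled by known linear relations and accessed through gradients or proximal steps on any fixed schedule. In high dimension, the minimax squared error over all deterministic methods, after any number of steps, equals the value of an explicit semidefinite program. Each feasible point of the program defines a linear method with small memory, and an optimal dual point defines an adversary that no method can beat. For periodic schedules, a program of fixed size gives the optimal linear rate. As an application, we find the optimal rate for the problems solved by consensus ADMM.
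\end{abstract}

\section{Introduction}

Splitting methods solve problems such as
\begin{equation}\label{eq:problem}
\begin{aligned}
\text{minimize}&\quad f_1(x_1)+\dots+f_N(x_N)\\
\text{subject to}&\quad A_1x_1+\dots+A_Nx_N=c
\end{aligned}
\end{equation}
by handling each term separately. The alternating direction method of multipliers (ADMM) solves a proximal subproblem for each term in turn. Other methods use gradients for some terms, treat several terms in parallel, or add momentum. We call the problem class, the available oracles and the order of the oracle calls an \emph{architecture}.

\citet{nishihara} showed that a small semidefinite program certifies the linear rate of two-block ADMM for given parameters. They proposed using such programs to tune the parameters and to try out new variants. A search of this kind compares the members of a chosen family. It does not reveal how fast the best method for an architecture is, or what that method looks like. Exact answers are known for a few architectures, each through its own construction, and the general design problem has been treated as a nonconvex program.

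In this paper, we show that the design problem is convex and that its solution is optimal among all deterministic methods. For every architecture satisfying Assumption~\ref{ass}, we write down a semidefinite program with value $R_K$, where $K$ is the number of steps, and we prove the following.
\begin{itemize}
\item Every feasible point gives an explicit linear method whose worst-case squared error is at most the objective value at that point (Theorem~\ref{th:upper}).
\item No deterministic method has worst-case squared error below $R_K$ in high dimension (Theorem~\ref{th:lower}). The method may use unlimited memory and computation, and it may adapt its step sizes in any way.
\item If the schedule is periodic, then the optimal linear rate is found by bisection on a semidefinite program that describes a single period (Theorems~\ref{th:periodic} and~\ref{th:periodic-lower}).
\end{itemize}

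Convex functions and monotone operators enter the program in the same way, except in one pair of linear constraints. Those constraints describe the entire benefit of acceleration: averaging lets a convex function imitate a proximal step that its oracle does not offer. We discuss earlier work in Section~\ref{sec:related} and solve the program for consensus ADMM in Section~\ref{sec:select}.

\section{Preliminaries and Notation}

For $s=(s^1,\dots,s^n)\in(\R^d)^n$, a vector $v\in\R^n$ and a symmetric $n\times n$ matrix $P$, we write
\[
v(s)=\sum_j v_js^j,\qquad P[s]=\sum_{j,l}P_{jl}\ip{s^j}{s^l}.
\]
If $X$ is the Gram matrix of $s$, then $P[s]=\tr(PX)$. For $w\in\R^d$, we set $v\otimes w=(v_1w,\dots,v_nw)$. The pseudoinverse of $P$ is $P^\dagger$, the orthogonal projection onto a subspace $H$ is $\Pi_H$, and $1/\infty=0$.

For $0\le m<L\le\infty$, let $S(m,L)$ be the set of closed proper functions $f$ such that $f-\frac m2\|\cdot\|^2$ is convex and, if $L<\infty$, the gradient of $f$ is $L$-Lipschitz. The following standard change of variables reduces all of these classes to $S(0,\infty)$.

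\begin{lemma}\label{lem:normal}
Let $\lambda=1/(L-m)$. Then $f\in S(m,L)$ if and only if $f-\frac m2\|\cdot\|^2$ is the Moreau envelope with parameter $\lambda$ of some $F\in S(0,\infty)$, where the envelope with parameter $0$ is $F$ itself. In that case, put
\begin{equation}\label{eq:change}
q=y-mx,\qquad p=x-\lambda q .
\end{equation}
Then $y\in\partial f(x)$ if and only if $q\in\partial F(p)$, and for such pairs $f(x)=F(p)+\frac\lambda2\|q\|^2+\frac m2\|x\|^2$. Moreover, for $\gamma\ge0$,
\[
x+\gamma y=(1+\gamma m)(p+tq),\qquad t=\lambda+\frac{\gamma}{1+\gamma m}.
\]
\end{lemma}
\begin{proof}
The case $\lambda=0$ is immediate. For $\lambda>0$, a convex function has a $1/\lambda$-Lipschitz gradient exactly when its conjugate has the form $F^*+\frac\lambda2\|\cdot\|^2$ with $F\in S(0,\infty)$. This says that the function is the envelope of $F$. The envelope has gradient $q$ at $x$ exactly when $q\in\partial F(x-\lambda q)$, and its value there is $F(x-\lambda q)+\frac\lambda2\|q\|^2$. The last identity follows by substitution.
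\end{proof}

Thus a proximal step on $f$ with step size $\gamma$ is a proximal step on $F$ with step size $t$. A gradient evaluation is the case $\gamma=0$, $t=\lambda$. Allowing every $\gamma\in[0,\infty]$ gives the range $\lambda\le t\le\lambda+1/m$.

\begin{lemma}\label{lem:minimax}
Let $\Psi(q,\omega)$ be a continuous function that is strongly convex in $q$, which ranges over a Euclidean space, and affine in $\omega$, which ranges over a polytope. If for each $\omega$ some $q$ satisfies $\Psi(q,\omega)\le0$, then a single $q$ satisfies $\Psi(q,\omega)\le0$ for all $\omega$.
\end{lemma}
\begin{proof}
The minimax theorem \citep{sion} gives $\inf_q\max_\omega\Psi\le0$. The infimum is attained because $\max_\omega\Psi$ is continuous and coercive.
\end{proof}

\section{Splitting Problems as Networks of Oracles}

The next assumption defines an architecture.

\begin{assumption}\label{ass}
There are $N$ blocks, each with an unknown graph $\mathcal G_i\subset\R^d\times\R^d$. The following data are known.
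\begin{enumerate}
\item The type of each block. For a \emph{function block}, $\mathcal G_i$ is the graph of $\partial F_i$ for some $F_i\in S(0,\infty)$. For an \emph{operator block}, it is the graph of a maximal monotone operator.
\item Vectors $\pi_i,\phi_i\in\R^n$. A \emph{solution} is a point $s_*\in(\R^d)^n$ with $(\pi_i(s_*),\phi_i(s_*))\in\mathcal G_i$ for all $i$.
\item Step ranges $[\tlo_i,\thi_i]\subset[0,\infty]$, each containing a positive real number. A \emph{call} to block $i$ specifies $u\in\R^d$ and a real $t>0$ in the range. It returns the unique $(p,q)\in\mathcal G_i$ with $p+tq=u$. A function block also returns $F_i(p)$.
\item A schedule $I_1,\dots,I_K\subset\{1,\dots,N\}$. At step $k$, the blocks in $I_k$ are called simultaneously, once each.
\end{enumerate}
\end{assumption}

A \emph{method} is any deterministic rule that chooses the arguments of each call from the responses at earlier steps and finally outputs a point $\hat s\in(\R^d)^n$. Fix $n\times n$ matrices $\Win\succ0$ and $\Wout\succeq0$. The \emph{worst-case error} of a method is the supremum of $\Wout[\hat s-s_*]$ over all instances and all their solutions with $\Win[s_*]\le1$. If the solution is unique, this compares the final and initial squared distances to it.

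To see the scope of the model, consider minimizing $\sum_if_i(x_i)$ with $f_i\in S(m_i,L_i)$ subject to $\sum_iC_{ji}x_i=0$ for each $j$, where $C$ is a known matrix. The optimality conditions are
\[
y_i\in\partial f_i(x_i),\qquad x\in\ker C\otimes\R^d,\qquad y\in\operatorname{range}C^\top\otimes\R^d .
\]
Let $s$ consist of the coordinates of $x$ and $y$ in bases of $\ker C$ and $\operatorname{range}C^\top$. Then \eqref{eq:change} puts the problem in the required form, with $n=N$. This covers consensus and exchange problems, forward--backward splitting and three-operator splitting. The same substitution turns a strongly monotone or cocoercive operator into an operator block.

General matrices $A_i$ in \eqref{eq:problem} are absorbed into the blocks. The ADMM subproblem for $f_i$ is a proximal step on $r\mapsto\inf\{f_i(x):A_ix=r\}$, whenever this function is closed and proper, and a translation removes $c$. In particular, the setting of \citet{nishihara} becomes the minimization of $f+g$ with $f\in S(m,L)$ and $g\in S(0,\infty)$, where $L/m$ is their joint condition number $\kappa$.

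\section{Methods from Semidefinite Programming}

Let $M_i=\frac12(\pi_i\phi_i^\top+\phi_i\pi_i^\top)$, so that $M_i[s]=\ip{\pi_i(s)}{\phi_i(s)}$. The variables of our program are symmetric $n\times n$ matrices $P_k$ and scalars $a_{ik},b_{ik},c_{ik}$ for $i\in I_k$. We put $a_{ik}=0$ for $i\notin I_k$ and define
\begin{equation}\label{eq:Lambda}
\Lambda_{ik}=\begin{cases}\Lambda_{i0}+a_{i1}+\dots+a_{ik}&\text{for a function block,}\\ a_{ik}&\text{for an operator block,}\end{cases}
\end{equation}
where $\Lambda_{i0}\ge0$. The constraints for step $k$ are
\begin{subequations}\label{eq:lmi}
\begin{align}
&P_{k-1}\succeq P_k+\sum_{i\in I_k}a_{ik}M_i,\label{eq:l1}\\
&P_k\succeq\frac14\sum_{i\in I_k}\bigl(c_{ik}\pi_i\pi_i^\top-2a_{ik}M_i+b_{ik}\phi_i\phi_i^\top\bigr),\label{eq:l2}\\
&a_{ik},b_{ik},c_{ik}\ge0,\qquad a_{ik}^2\le b_{ik}c_{ik}&&(i\in I_k),\label{eq:l3}\\
&b_{ik}/\thi_i\le\Lambda_{ik},\qquad \tlo_i\,c_{ik}\le\Lambda_{ik}&&(i\in I_k).\label{eq:l4}
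\end{align}
\end{subequations}
Constraint \eqref{eq:l3} is a $2\times2$ linear matrix inequality. Together with \eqref{eq:l2}, it implies $P_k\succeq0$. With $\Lambda_{i0}=0$, define
\begin{equation}\label{eq:sdp}
R_K=\inf\bigl\{R:\ \eqref{eq:lmi}\text{ holds for }k=1,\dots,K,\quad P_0=R\Win,\quad P_K\succeq\Wout\bigr\}.
\end{equation}
This is a semidefinite program whose size does not depend on $d$.

Algorithm~\ref{alg} turns any solution of \eqref{eq:lmi} into a method. Between steps it stores an estimate $s_k$ and two averages for each block, which is $n+2N$ vectors in all. Its coefficients do not depend on the oracle responses.

\begin{algorithm}
\caption{The splitting method defined by a solution of \eqref{eq:lmi}}\label{alg}
\begin{algorithmic}[1]
\STATE Initialize $s_0=0$ and $\hat p_i=\hat q_i=0$ for all $i$
\FOR{$k=1,\dots,K$}
\FOR{each $i\in I_k$ with $a_{ik}>0$, in parallel}
\STATE $\eta_i=\sqrt{b_{ik}/c_{ik}}$, and $t$ is the point of $[\tlo_i,\thi_i]$ nearest to $\eta_i$
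\STATE $\theta=\max\{1,\eta_i/t\}$, \quad $\theta'=\max\{1,t/\eta_i\}$
\STATE $u=\theta^{-1}\bigl(\pi_i(s_{k-1})+\eta_i\phi_i(s_{k-1})+(\theta-1)\hat p_i+\eta_i(\theta'-1)\hat q_i\bigr)$
\STATE Call block $i$ with $(u,t)$ and receive $(p,q)$
\STATE $\bar p_i=\hat p_i+\theta(p-\hat p_i)$, \quad $\bar q_i=\hat q_i+\theta'(q-\hat q_i)$, \quad $w_i=\bar q_i-\phi_i(s_{k-1})$
\STATE $\hat p_i\leftarrow\hat p_i+\frac{a_{ik}}{\Lambda_{ik}}(\bar p_i-\hat p_i)$, \quad $\hat q_i\leftarrow\hat q_i+\frac{a_{ik}}{\Lambda_{ik}}(\bar q_i-\hat q_i)$
\ENDFOR
\STATE $s_k=s_{k-1}-\frac12\sum_{i:\,a_{ik}>0}a_{ik}\bigl(P_k^\dagger(\pi_i-\eta_i\phi_i)\bigr)\otimes w_i$
\ENDFOR
\STATE Output $s_K$
\end{algorithmic}
\end{algorithm}

Fix a solution $s_*$, and write $p_i^*=\pi_i(s_*)$ and $q_i^*=\phi_i(s_*)$. For a function block, define the nonnegative convex functions
\begin{align*}
D_i(p)&=F_i(p)-F_i(p_i^*)-\ip{q_i^*}{p-p_i^*},\\
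D_i'(q)&=F_i^*(q)-F_i^*(q_i^*)-\ip{p_i^*}{q-q_i^*}.
\end{align*}
The Fenchel equality gives
\begin{equation}\label{eq:fenchel}
D_i(p)+D_i'(q)=\ip{p-p_i^*}{q-q_i^*}\qquad\text{for }(p,q)\in\mathcal G_i .
\end{equation}
Let $E_{ik}=\Lambda_{ik}\bigl(D_i(\hat p_i)+D_i'(\hat q_i)\bigr)$, evaluated after step $k$. We set $E_{ik}=0$ if $\Lambda_{ik}=0$ or if $i$ is an operator block.

The next lemma says that $(\bar p_i,\bar q_i)$ can be used as if it were the response to a call with step size $\eta_i$, even when $\eta_i$ is outside the permitted range.

\begin{lemma}\label{lem:emulate}
Suppose that \eqref{eq:lmi} holds and that $E_{i,k-1}<\infty$. A call to block $i$ at step $k$ of Algorithm~\ref{alg} satisfies
\begin{gather}
\bar p_i=\pi_i(s_{k-1})-\eta_iw_i,\qquad \bar q_i=\phi_i(s_{k-1})+w_i,\label{eq:virtual}\\
a_{ik}\ip{\bar p_i-p_i^*}{\bar q_i-q_i^*}\ge E_{ik}-E_{i,k-1}.\label{eq:passive}
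\end{gather}
\end{lemma}
\begin{proof}
We drop the index $i$ and write $a,b,c,\Lambda$ for the quantities at step $k$. Since $\eta\theta'=t\theta$, the choice of $u$ gives $\bar p+\eta\bar q=\pi(s_{k-1})+\eta\phi(s_{k-1})$. This is \eqref{eq:virtual}.

By \eqref{eq:l3}, we have $a\eta\le b$ and $a/\eta\le c$. If $\theta>1$, then $t=\thi$, and \eqref{eq:l4} gives $a\theta\le\Lambda$. If $\theta'>1$, then $t=\tlo$, and \eqref{eq:l4} gives $a\theta'\le\Lambda$. Hence $1\le\theta,\theta'\le\Lambda/a$, and at least one of $\theta,\theta'$ equals $1$.

If $\Lambda=a$, then $(\bar p,\bar q)=(p,q)$, and both averages are reset to this pair. Then \eqref{eq:passive} follows from monotonicity for an operator block and from \eqref{eq:fenchel} for a function block.

Otherwise we have a function block with $\Lambda>a$. Let $\hat p,\hat q$ be the averages before the call, so that $D(\hat p)$ and $D'(\hat q)$ are finite. Suppose that $\theta'=1$. Since $q-q^*\in\partial D(p)$, identity \eqref{eq:fenchel} gives
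\begin{align*}
\ip{\bar p-p^*}{\bar q-q^*}&=\ip{p-p^*}{q-q^*}+(\theta-1)\ip{p-\hat p}{q-q^*}\\
&\ge\theta D(p)-(\theta-1)D(\hat p)+D'(q).
\end{align*}
Multiplying by $a$ and adding $E_{k-1}=(\Lambda-a)(D(\hat p)+D'(\hat q))$, we obtain
\[
a\ip{\bar p-p^*}{\bar q-q^*}+E_{k-1}\ge(\Lambda-a\theta)D(\hat p)+a\theta D(p)+(\Lambda-a)D'(\hat q)+aD'(q).
\]
All four coefficients are nonnegative. The new averages are $\hat p+\frac{a\theta}\Lambda(p-\hat p)$ and $\hat q+\frac a\Lambda(q-\hat q)$, so the right side is at least $E_k$ by convexity. The case $\theta=1$ is the same with the roles of $(p,D)$ and $(q,D')$ exchanged.
\end{proof}

\begin{theorem}\label{th:upper}
Suppose that Assumption~\ref{ass} holds and that \eqref{eq:lmi} is satisfied for $k=1,\dots,K$. Define
\[
V_k=P_k[s_k-s_*]+\sum_iE_{ik}.
\]
From any initialization with $V_0<\infty$, Algorithm~\ref{alg} satisfies $V_k\le V_{k-1}$ for all $k$. In particular, every feasible point of \eqref{eq:sdp} gives a method with
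\[
\Wout[s_K-s_*]\le R\,\Win[s_*]
\]
for every instance, in every dimension.
\end{theorem}
\begin{proof}
Fix $k$, and let all sums run over the blocks with $a_i:=a_{ik}>0$. The terms $E_{ik}$ of the other blocks do not change. Put $v_i=\pi_i-\eta_i\phi_i$, $e=s_{k-1}-s_*$ and $\Delta=s_{k-1}-s_k$.

Since $a_i\eta_i\le b_{ik}$ and $a_i/\eta_i\le c_{ik}$, constraint \eqref{eq:l2} implies
\begin{equation}\label{eq:Pv}
P_k\succeq\sum_i\frac{a_i}{4\eta_i}v_iv_i^\top .
\end{equation}
Each $v_i$ therefore lies in the range of $P_k$, and so $2(P_k\otimes I_d)\Delta=\sum_ia_iv_i\otimes w_i$. By the Cauchy--Schwarz inequality and \eqref{eq:Pv},
\[
P_k[\Delta]=\frac12\sum_ia_i\ip{w_i}{v_i(\Delta)}\le\Bigl(\sum_ia_i\eta_i\|w_i\|^2\Bigr)^{1/2}P_k[\Delta]^{1/2}.
\]
Thus $P_k[\Delta]\le\sum_ia_i\eta_i\|w_i\|^2$. Expanding $P_k[e-\Delta]$ now gives
\[
P_k[s_k-s_*]\le P_k[e]-\sum_ia_i\ip{w_i}{v_i(e)}+\sum_ia_i\eta_i\|w_i\|^2 .
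\]
On the other hand, \eqref{eq:virtual} gives
\[
\ip{\bar p_i-p_i^*}{\bar q_i-q_i^*}=M_i[e]+\ip{w_i}{v_i(e)}-\eta_i\|w_i\|^2 .
\]
The terms containing $w_i$ cancel when we combine the last two displays. By \eqref{eq:l1},
\[
P_k[s_k-s_*]+\sum_ia_i\ip{\bar p_i-p_i^*}{\bar q_i-q_i^*}\le P_k[e]+\sum_ia_iM_i[e]\le P_{k-1}[e].
\]
Together with \eqref{eq:passive}, this proves $V_k\le V_{k-1}$. For a feasible point of \eqref{eq:sdp}, we have $V_0=R\,\Win[s_*]$ and $V_K\ge\Wout[s_K-s_*]$.
\end{proof}

\section{Linear Rates for Periodic Schedules}

Suppose that the schedule repeats a period $I_1,\dots,I_T$ in which every block appears. We call a rate $\tau\in(0,1]$ \emph{feasible} if \eqref{eq:lmi} has a solution for $k=1,\dots,T$ with
\begin{equation}\label{eq:closure}
\tau^2P_T\succeq P_0\succ0,\qquad \tau^2\Lambda_{iT}\ge\Lambda_{i0}\ge0\quad\text{for each function block.}
\end{equation}
Here the numbers $\Lambda_{i0}$ are also variables. By homogeneity, $P_0\succ0$ can be replaced by $P_0\succeq I$, so this is a semidefinite feasibility problem for each $\tau$. The rate $1$ is feasible, with $a=b=c=0$, and a feasible rate remains feasible when it is increased. The infimum $\tau_*$ of the feasible rates can therefore be found by bisection.

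\begin{theorem}\label{th:periodic}
Suppose that $\tau$ is feasible. Call each function block once with $u=0$, and use the response to initialize $(\hat p_i,\hat q_i)$. Then run Algorithm~\ref{alg} with the same coefficients in every period, carrying over the estimate and the averages. For all $j\ge0$,
\[
\|s_{jT}-s_*\|\le C\tau^j\|s_*\|,
\]
where $C$ depends on neither the instance nor the dimension.
\end{theorem}
\begin{proof}
If the initial call uses step size $t$, then $p+tq=0$, and \eqref{eq:fenchel} gives
\[
D_i(p)+D_i'(q)\le\frac1{4t}\|(p-p_i^*)+t(q-q_i^*)\|^2=\frac1{4t}\|p_i^*+tq_i^*\|^2 .
\]
Hence $V_0$ is at most a constant times $\|s_*\|^2$. By Theorem~\ref{th:upper}, the potential does not increase during a period. At the start of the next period we replace $(P_T,\Lambda_{iT})$ by $(P_0,\Lambda_{i0})$, which multiplies the potential by at most $\tau^2$ because of \eqref{eq:closure}. It follows that $P_0[s_{jT}-s_*]\le\tau^{2j}V_0$.
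\end{proof}

When all blocks are called in parallel, so that $T=1$, the matrices $P_k$ can be eliminated. For $\tau<1$, the largest possible choices are $P_1=-\sum_ia_iM_i/(1-\tau^2)$ and, for function blocks, $\Lambda_{i1}=a_i/(1-\tau^2)$. Feasibility reduces to \eqref{eq:l3}, \eqref{eq:l4}, the condition $\sum_ia_iM_i\prec0$, and the inequality
\[
\sum_i\Bigl((1-\tau^2)\bigl(c_i\pi_i\pi_i^\top+b_i\phi_i\phi_i^\top\bigr)+2(1+\tau^2)a_iM_i\Bigr)\preceq0 .
\]
So at rate $\tau$, convexity widens a block's step range by the factor $1/(1-\tau^2)$ at each end.

\section{Lower Bounds}

We now show that no method improves on \eqref{eq:sdp}. The adversary reveals the solution in mutually orthogonal pieces, one for each step. The Gram matrices of these pieces come from the dual of \eqref{eq:sdp}. The main task is to answer an arbitrary call consistently without using the later pieces.

We first treat a single call to a single block. Let $H$ and $G$ be orthogonal subspaces of $\R^d$, let $u\in H$, and let $t>0$ lie in $[\tlo,\thi]$. Fix vectors $p_*,q_*\in\R^d$ and define
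\[
J=\ip{\Pi_{H^\perp}p_*}{\Pi_{H^\perp}q_*},\qquad Q(\eta)=J+\frac{\|\Pi_G(p_*-\eta q_*)\|^2}{4\eta}\quad(\eta>0).
\]

\begin{lemma}\label{lem:geometry}
Let $\zeta,\zeta'\in[0,1]$, and let $\tilde q\in\zeta q_*+H$ and $\tilde p\in\zeta'p_*+H$. There is a $q\in H+G$ such that, with $p=u-tq$, the inner product $\ip{p-\tilde p}{q-\tilde q}$ is nonnegative if $\zeta\zeta'=0$ and equals $\zeta\zeta'Q(t\zeta/\zeta')$ otherwise.
\end{lemma}
\begin{proof}
Take $q=\Pi_H\tilde q+z$ with $z=\Pi_G(t\zeta q_*-\zeta'p_*)/(2t)$. Then $q-\tilde q=z-\zeta\Pi_{H^\perp}q_*$ is orthogonal to $H$, and $\Pi_{H^\perp}(p-\tilde p)=-tz-\zeta'\Pi_{H^\perp}p_*$. Therefore
\[
\ip{p-\tilde p}{q-\tilde q}=-t\|z\|^2+\ip{z}{t\zeta q_*-\zeta'p_*}+\zeta\zeta'J=t\|z\|^2+\zeta\zeta'J,
\]
which gives both claims.
\end{proof}

A response $(p_j,q_j,F_j)$ of a function block defines the affine function $\psi_j(p)=F_j+\ip{q_j}{p-p_j}$. Put $\psi_*(p)=\ip{q_*}{p-p_*}$. We say that a finite set of responses has \emph{margins} $(\Phi,\Gamma)$ if, for all $j$ and $l$,
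\begin{equation}\label{eq:margins}
\psi_l(p_j)\le F_j,\qquad \psi_*(p_j)+\Phi\le F_j,\qquad \psi_j(p_*)+\Gamma\le0 .
\end{equation}
If $\Phi,\Gamma\ge0$, then $F=\max\{\psi_*,\max_j\psi_j\}$ is a convex function that produces these responses and satisfies $q_*\in\partial F(p_*)$. The margins measure how much slack is left for answering later calls.

\begin{lemma}\label{lem:respond}
Suppose that all earlier responses have $p_j,q_j\in H$. In each of the following cases, there is a response with $p,q\in H+G$ and $p+tq=u$ that has the stated property.
\begin{enumerate}
\item[(a)] For an operator block, suppose that the earlier pairs together with $(p_*,q_*)$ form a monotone set and that $Q(t)\ge0$. Then the set remains monotone when $(p,q)$ is added.
\item[(b)] For a function block, let $\Phi,\Gamma,\mu,\nu\ge0$. Suppose that the earlier responses have margins $(\Phi+\mu,\Gamma+\nu)$ and that
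\begin{equation}\label{eq:hyp}
Q(\eta)+\mu\eta/\thi+\nu\tlo/\eta\ge\Phi+\Gamma+\mu+\nu\qquad\text{for all }\eta>0 .
\end{equation}
Then the enlarged set of responses has margins $(\Phi,\Gamma)$. If there are no earlier responses, then \eqref{eq:hyp} can be replaced by $Q(t)\ge\Phi+\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, $q$ ranges over $H+G$ and $p=u-tq$.

(a) Let $\omega$ be a probability vector on the earlier pairs and $(p_*,q_*)$, and let $(\tilde p,\tilde q)$ be the corresponding mean. The function $\Psi=-\sum_j\omega_j\ip{p-p_j}{q-q_j}$ is strongly convex in $q$ and affine in $\omega$. By monotonicity,
\[
-\Psi=\ip{p-\tilde p}{q-\tilde q}+\frac12\sum_{j,l}\omega_j\omega_l\ip{p_j-p_l}{q_j-q_l}\ge\ip{p-\tilde p}{q-\tilde q}.
\]
Lemma~\ref{lem:geometry}, with $\zeta=\zeta'=\omega_*$, gives a $q$ with $\Psi\le0$. By Lemma~\ref{lem:minimax}, one $q$ works for all $\omega$, and this is the claim.

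(b) Consider the affine functions $\psi_j$ and $\psi_*+\Phi$, and the point--value pairs $(p_j,F_j)$ and $(p_*,-\Gamma)$. We need a vector $q$ and a number $F$ such that
\[
\tilde\psi(p)\le F\le\tilde F-\ip{q}{\tilde p-p}
\]
for every $\tilde\psi$ in the first list and every $(\tilde p,\tilde F)$ in the second. Now let $\tilde\psi$ and $(\tilde p,\tilde F)$ be arbitrary convex combinations from the two lists, let $\tilde q$ be the slope of $\tilde\psi$, and set
\[
\Psi=\tilde\psi(p)-\tilde F+\ip{q}{\tilde p-p}=\tilde\psi(\tilde p)-\tilde F-\ip{p-\tilde p}{q-\tilde q}.
\]
The first expression shows that $\Psi$ is strongly convex in $q$ and jointly affine in the two weight vectors. By Lemma~\ref{lem:minimax}, it suffices to find a $q$ with $\Psi\le0$ for each fixed choice of weights.

Let $\zeta$ be the weight of $\psi_*+\Phi$ and $\zeta'$ the weight of $(p_*,-\Gamma)$. Expanding $\tilde\psi(\tilde p)-\tilde F$ in both sets of weights and using the old margins gives
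\[
\tilde\psi(\tilde p)-\tilde F\le\zeta\zeta'(\Phi+\Gamma)-\zeta(1-\zeta')\mu-\zeta'(1-\zeta)\nu .
\]
Choose $q$ by Lemma~\ref{lem:geometry}. If $\zeta\zeta'=0$, then $\Psi\le0$. Otherwise, with $\eta=t\zeta/\zeta'$,
\[
\frac{\Psi}{\zeta\zeta'}\le\Phi+\Gamma+\mu+\nu-\frac\mu{\zeta'}-\frac\nu\zeta-Q(\eta).
\]
We have $1/\zeta'=\eta/(t\zeta)\ge\eta/\thi$ and $1/\zeta=t/(\eta\zeta')\ge\tlo/\eta$. So the right side is nonpositive by \eqref{eq:hyp}. If there are no earlier responses, then $\zeta=\zeta'=1$, and the right side equals $\Phi+\Gamma-Q(t)$. Finally, the earlier responses also have the smaller margins $(\Phi,\Gamma)$.
\end{proof}

\begin{theorem}\label{th:lower}
Suppose that Assumption~\ref{ass} holds and that $d\ge(N+n)(K+2)$. For every deterministic method, there is an instance with a solution $s_*$ such that
\[
\Win[s_*]=1\qquad\text{and}\qquad\Wout[\hat s-s_*]\ge R_K .
\]
Consequently, the infimum of the worst-case error over all deterministic methods is exactly $R_K$.
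\end{theorem}
\begin{proof}
\emph{The dual point.} We say that a call $(i,k)$ is \emph{repeated} if $i$ is a function block that appears in the schedule before step $k$. For all other calls, $\Lambda_{ik}=a_{ik}$. We treat \eqref{eq:l3}, and \eqref{eq:l4} for the calls that are not repeated, as the convex domain of \eqref{eq:sdp}. The remaining constraints receive multipliers:
\begin{itemize}
\item $X_k\succeq0$ for \eqref{eq:l1}, $Y_k\succeq0$ for \eqref{eq:l2}, and $X_{K+1}\succeq0$ for $P_K\succeq\Wout$;
\item $\mu_{ik},\nu_{ik}\ge0$ for the two inequalities in \eqref{eq:l4} at a repeated call.
\end{itemize}
For all other pairs $(i,k)$, we set $\mu_{ik}=\nu_{ik}=0$.

These remaining constraints can be satisfied strictly. Take $(a_{ik},b_{ik},c_{ik})=(1,t_i,1/t_i)$ with $t_i$ a permitted step size, so that $\Lambda_{ik}\ge2$ at each repeated call. Then choose $P_K,\dots,P_1,R$ successively large. Also, $R_K\ge0$ by Theorem~\ref{th:upper}, because every $s_*$ solves an instance with linear functions and constant operators. Lagrange duality under Slater's condition \citep[Section 8.6]{luenberger} therefore gives multipliers for which the infimum of the Lagrangian over the domain equals $R_K$.

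The Lagrangian is $\tr(\Wout X_{K+1})$ plus a linear function, and the domain is a product of cones. The linear function must be nonnegative on each cone. For the free variables $R$ and $P_k$, this gives the first two of the equations
\begin{equation}\label{eq:dual1}
\tr(\Win X_1)=1,\qquad X_k=Y_k+X_{k+1},\qquad \tr(\Wout X_{K+1})=R_K,
\end{equation}
and the third is the value of the infimum. Evaluating at $(a_{ik},b_{ik},c_{ik})=(1,\eta,1/\eta)$ gives
\begin{equation}\label{eq:dual2}
\tr(M_iX_k)+\frac{(\pi_i-\eta\phi_i)^\top Y_k(\pi_i-\eta\phi_i)}{4\eta}+\frac{\mu_{ik}\eta}{\thi_i}+\frac{\nu_{ik}\tlo_i}{\eta}\ \ge\ \sum_{j\ge k}(\mu_{ij}+\nu_{ij}).
\end{equation}
This holds for all $\eta>0$ at a repeated call, and for all permitted step sizes $\eta$ at any other call.

\emph{The adversary.} We construct $s_*=\sigma_1+\dots+\sigma_{K+1}$ one term at a time. At step $k$, once the method has chosen its calls, let $H_k$ be the span of $G_1,\dots,G_{k-1}$ and all vectors $u$ queried up to and including step $k$. Choose an $n$-dimensional subspace $G_k\perp H_k$ and a point $\sigma_k\in G_k^n$ with Gram matrix $Y_k$. All responses at step $k$ will lie in $H_k+G_k$, and all later subspaces $G_j$ will be orthogonal to $H_k+G_k$.

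By \eqref{eq:dual1}, the remainder $s_*-\sigma_1-\dots-\sigma_k$ will have Gram matrix $X_{k+1}$. For responses in $H_k+G_k$, monotonicity with $(\pi_i(s_*),\phi_i(s_*))$ and the inequalities \eqref{eq:margins} involve this remainder only through its Gram matrix. We may therefore apply Lemma~\ref{lem:respond} with any provisional remainder that is orthogonal to $H_k+G_k$ and has Gram matrix $X_{k+1}$. Its conclusions remain true for the final choice.

We maintain the following invariant after step $k$. The responses of each operator block form a monotone set together with $(\pi_i(s_*),\phi_i(s_*))$. The responses of each function block have margins
\[
\Bigl(\sum_{j>k}\mu_{ij},\ \sum_{j>k}\nu_{ij}\Bigr)
\]
with respect to that pair. For $i\in I_k$, take $H=H_k$, $G=G_k$, $p_*=\pi_i(s_*)$ and $q_*=\phi_i(s_*)$. Then $Q(\eta)$ is the sum of the first two terms of \eqref{eq:dual2}. So \eqref{eq:dual2} is exactly the hypothesis of Lemma~\ref{lem:respond}, with $\mu=\mu_{ik}$ and $\nu=\nu_{ik}$, and the lemma supplies a response that preserves the invariant. For $i\notin I_k$, the invariant does not change.

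\emph{The instance.} After the method outputs $\hat s$, choose an $n$-dimensional subspace $G_{K+1}$ orthogonal to $H_K+G_K$ and to the components of $\hat s$. Choose $\sigma_{K+1}\in G_{K+1}^n$ with Gram matrix $X_{K+1}$. The whole construction uses at most $NK+n(K+2)\le d$ dimensions.

For each function block, take the maximum of affine functions described after \eqref{eq:margins}. For each operator block, take a maximal monotone extension of its monotone set. The response to a call is unique, so the method sees the constructed responses on this instance and outputs $\hat s$. The point $s_*$ is a solution and has Gram matrix $X_1$, so $\Win[s_*]=1$. The projection of $s_*-\hat s$ onto $G_{K+1}^n$ is $\sigma_{K+1}$, and hence
\[
\Wout[\hat s-s_*]\ge\Wout[\sigma_{K+1}]=\tr(\Wout X_{K+1})=R_K .
\]
Theorem~\ref{th:upper} gives the matching upper bound.
\end{proof}

The optimality of the periodic methods follows by averaging over time.

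\begin{theorem}\label{th:periodic-lower}
For a periodic schedule and any $\Win=\Wout\succ0$, we have $R_{jT}\ge\tau_*^{2j}$ for every $j\ge1$. Hence $\lim_{j\to\infty}R_{jT}^{1/(2j)}=\tau_*$, and $\tau_*$ is the optimal linear rate per period among all deterministic methods.
\end{theorem}
\begin{proof}
Suppose that $R_{jT}<\tau^{2j}$ for some $\tau\in(0,1]$. We show that $\tau$ is feasible, which proves the inequality. Increasing $R$ preserves feasibility in \eqref{eq:sdp}, so there is a feasible point with $R=\tau^{2j}$. Define
\[
\tilde P_k=\sum_{r=0}^{j-1}\tau^{2r}P_{k+rT}\qquad(0\le k\le T),
\]
and define $\tilde a_{ik},\tilde b_{ik},\tilde c_{ik},\tilde\Lambda_{ik}$ by the same weighted sums. The conditions \eqref{eq:Lambda} and \eqref{eq:lmi} describe a convex cone, so the new variables satisfy them. We have $\tilde P_0\succeq P_0\succ0$, and telescoping gives
\[
\tau^2\tilde P_T-\tilde P_0=\tau^{2j}P_{jT}-P_0\succeq0,\qquad
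\tau^2\tilde\Lambda_{iT}-\tilde\Lambda_{i0}=\tau^{2j}\Lambda_{i,jT}\ge0
\]
for each function block. This is \eqref{eq:closure}.

For the limit, the initial calls in Theorem~\ref{th:periodic} fit into one extra period. That theorem and Theorem~\ref{th:lower} then give $R_{jT}=O(\tau^{2j})$ for every feasible $\tau$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{th:lower}, methods that adapt their step sizes or combine responses nonlinearly have the same optimal worst-case error as linear methods with predetermined coefficients. If a function block accepts every step size in $(0,\infty)$, then replacing it by an operator block leaves the optimal error unchanged.
\end{corollary}
\begin{proof}
Algorithm~\ref{alg} is linear with predetermined coefficients. If $\tlo_i=0$ and $\thi_i=\infty$, then \eqref{eq:l4} is vacuous, and the type of block $i$ appears nowhere else in \eqref{eq:sdp}.
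\end{proof}

\section{Related Work}\label{sec:related}

Several frameworks use semidefinite programming to analyze a given method. Performance estimation was introduced by \citet{drori14} and made exact through interpolation by \citet{taylor17}. \citet{lessard16} introduced the approach through integral quadratic constraints, which \citet{nishihara} applied to ADMM. \citet{ryu20} and \citet{upadhyaya} compute tight contraction factors and Lyapunov inequalities for splitting methods. \citet{giselsson} give tight rates for relaxed ADMM, and \citet{briceno} improve Peaceman--Rachford splitting by moving quadratic terms between the two functions. These results concern a specified method or family of methods.

Less is known about design. \citet{lessard20} and \citet{scherer} give convex synthesis procedures for a single function, which optimize over time-invariant methods with a specified type of certificate. \citet{dasgupta} formulate the general design problem as a nonconvex program and solve it by branch and bound. \citet{woodworth} determine the complexity of finite sums with gradient and proximal oracles up to constant or logarithmic factors.

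Methods with exactly matching lower bounds have been found for smooth convex minimization \citep{kim,drori17}, for composite minimization \citep{jang}, and for fixed-point problems \citep{park}. The closest precedent for our work is the information-theoretic exact method of \citet{taylor23}, together with the lower bound of \citet{drori22}. That pair of results gives the minimax distance for one smooth strongly convex function with a gradient oracle, which is a one-block case of our model. We know of no earlier exact characterization for general couplings and schedules. The results on objective values and residuals cited above use error measures that our theorem does not cover.

Our proofs draw on several known ideas. The extrapolation in Lemma~\ref{lem:emulate} is the mechanism of the accelerated proximal point method of \citet{guler}, applied here to either a function or its conjugate. The update of $s_k$ resembles set-membership filtering \citep{schweppe} and geometric descent \citep{bubeck}. Choosing new directions orthogonal to all past queries is the resisting oracle technique of \citet{nemirovski}. Lemma~\ref{lem:respond}(a) adapts the classical extension argument for monotone sets \citep{debrunner}. The new ingredients are the convex constraints \eqref{eq:l4} and the use of their multipliers as margins in Lemma~\ref{lem:respond}(b).

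\section{Selecting Methods and Parameters}\label{sec:select}

Given an architecture, one solves \eqref{eq:sdp} or \eqref{eq:closure} and reads off Algorithm~\ref{alg}. The same computation proves that further tuning cannot improve the worst case. In some cases the program can be solved by hand.

As a check, take one function in $S(m,L)$ with a gradient oracle, where $\kappa=L/m<\infty$, and let $\Win=\Wout=1$. Then $s_*$ is the minimizer, $\pi=L\lambda$, $\phi=-m$ and $\tlo=\thi=\lambda$. Make \eqref{eq:l1}, \eqref{eq:l2}, $a_k^2\le b_kc_k$ and $b_k\le\lambda\Lambda_k$ tight. With $Z_k=L\pi\Lambda_k/R$, we obtain
\[
\bigl((1+\kappa^{-1})Z_k-Z_{k-1}\bigr)^2=4Z_k(1+Z_k/\kappa),\qquad R=\frac1{1+Z_K/\kappa},
\]
where $Z_0=0$ and $Z_k$ is the larger root. These are the recursion and the optimal guarantee of \citet{taylor23}.

\subsection{Consensus ADMM}

Consider the problem
\[
\text{minimize}\quad f_1(x)+\dots+f_N(x)+g(x),
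\]
where $f_i\in S(m_i,L_i)$ with $L_i<\infty$, and $g\in S(0,\infty)$. The distributed Lasso has this form. One period of consensus ADMM calls all the $f_i$ in parallel and then calls $g$. We keep this schedule and allow all proximal step sizes. Define
\[
m=\sum_im_i,\qquad L=\sum_iL_i,\qquad \kappa=\frac Lm,\qquad \kappa_i=\frac{L_i}{m_i},\qquad \delta=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},
\]
and assume that $m>0$. Individual functions may have $m_i=0$, in which case $\kappa_i=\infty$.

\begin{proposition}\label{prop:admm}
For this architecture, $\tau_*\ge\delta$. Equality holds if $\kappa_i\ge4\kappa/(\sqrt\kappa+1)^2$ for all $i$. In particular, it holds if $N=1$ or if every $\kappa_i$ is at least $4$.
\end{proposition}
\begin{proof}
Let $\lambda_i=1/(L_i-m_i)$ and use the coordinates $s=(x,q_1,\dots,q_N)$. By Lemma~\ref{lem:normal}, block $i$ has the pair $(p_i,q_i)$ with $p_i=x-\lambda_iq_i$, and its step range is $[\lambda_i,\lambda_i\kappa_i]$. With $q=\sum_iq_i$ and $y=q+mx$, the block of $g$, which we number $0$, has the pair $(p_0,q_0)=(x,-y)$ and an unrestricted step range.

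We identify matrices with quadratic forms in these coordinates. Put $\lambda=1/(L-m)$, $\gamma=1/\sqrt{mL}$ and
\[
U_\pm=\frac{(x\pm\gamma y)^2}{4\gamma},\qquad D=\sum_{i\ge1}\lambda_iq_i^2-\lambda q^2 .
\]
Since $1/\lambda=\sum_i1/\lambda_i$, the form $D$ is nonnegative and vanishes exactly when all the $\lambda_iq_i$ are equal. With $\eta_i=\sqrt\kappa\,\lambda_i$, direct expansion gives
\begin{equation}\label{eq:forms}
\begin{gathered}
\sum_{i\ge1}p_iq_i=\delta U_+-\frac{U_-}\delta-D,\qquad p_0q_0=U_--U_+,\\
\sum_{i\ge1}\frac{(p_i-\eta_iq_i)^2}{4\eta_i}=\frac{U_-}\delta+\frac D{1-\delta^2}.
\end{gathered}
\end{equation}

Suppose that $\tau$ is feasible. Let $z_k^\pm\ge0$ be the values of $P_k$ at the two points with $D=0$, $x=1$ and $y=\pm1/\gamma$. At these points, $p_iq_i=(\lambda/\lambda_i)(\delta U_+-U_-/\delta)$ for each $i\ge1$. Thus \eqref{eq:l1} gives
\[
z_0^++\delta^2z_0^-\ge z_1^++\delta^2z_1^-,\qquad z_1^++z_1^-\ge z_2^++z_2^- .
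\]
It follows that $z_0^++z_0^-\ge\delta^2(z_2^++z_2^-)$. By \eqref{eq:closure}, we also have $\tau^2(z_2^++z_2^-)\ge z_0^++z_0^->0$. Hence $\tau\ge\delta$.

Conversely, let $\delta<\tau<1$. Take $a_i=\delta$ for $i\ge1$, take $a_0=\delta^2/\tau^2$ and $\eta_0=\gamma$, and put $b_i=a_i\eta_i$ and $c_i=a_i/\eta_i$ for all $i$. Define
\[
P_1=U_-+\frac{\delta D}{1-\delta^2},\qquad P_2=a_0U_++(1-a_0)U_-+\frac{\delta D}{1-\delta^2},\qquad P_0=\tau^2P_2 .
\]
Then $P_0\succ0$. By \eqref{eq:forms}, constraint \eqref{eq:l2} at step~1 and constraint \eqref{eq:l1} at step~2 hold with equality. The other two matrix inequalities are $P_2\succeq a_0U_+$ and $P_0\succeq\delta^2U_++\delta^3D/(1-\delta^2)$, and both hold.

Finally, take $\Lambda_{i0}=\tau^2a_i/(1-\tau^2)$, which satisfies \eqref{eq:closure}. For $i\ge1$, constraint \eqref{eq:l4} reduces to $\kappa_i\ge\sqrt\kappa(1-\tau^2)$. This follows from the hypothesis, because $\sqrt\kappa(1-\delta^2)=4\kappa/(\sqrt\kappa+1)^2$. For block $0$, the constraint is vacuous.
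\end{proof}

For $N=1$, over-relaxed ADMM with relaxation parameter $2$ and penalty $\sqrt{mL}$ has rate $\delta$ \citep{giselsson}. So in the setting of \citet{nishihara}, no deterministic method that alternates the two subproblems has a better worst-case rate at a given $\kappa$. For $N>1$, applying their analysis to the stacked problem gives a rate governed by $\max_iL_i/\min_im_i$. Proposition~\ref{prop:admm} shows that the optimal rate is governed by $\sum_iL_i/\sum_im_i$, which can be arbitrarily smaller.

\section{Discussion}

For every architecture in Assumption~\ref{ass}, one semidefinite program gives the exact minimax error, methods that approach it, and an adversary that enforces it. Adding a term to the objective, replacing a proximal step by a gradient, or reordering the calls changes only the data of that program. Different architectures can therefore be compared through their best possible methods.

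The theorem has limits. The lower bound applies to deterministic methods, in a dimension that grows with the number of steps. The schedule is arbitrary but fixed in advance, and we do not treat methods that choose the next block from the responses. The error is a quadratic distance to a solution, so objective gaps are not covered. General constraint matrices are accessed through the subproblems, as in ADMM, and not through matrix--vector products. It would be interesting to know which of these restrictions can be removed while the design problem remains convex.

\end{document}
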